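\documentclass[]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{up}[ut]{Proposition}
\newtheorem{uc}[ut]{Corollary}
\theoremstyle{definition}
\newtheorem{uq}{Question}

\newcommand{\interior}[1]{{\kern0pt#1}^{\mathrm{o}}}

\begin{document}

\title{Meager composants of arbitrary continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}Two points of a continuum are in the same \textit{meager composant} if they lie in a common nowhere dense subcontinuum. We construct a curve $O\cup\{p\}$ whose meager composants are $O$ and $\{p\}$. This solves problems of Bellamy and of Mouron and Ordo\~{n}ez. We then show that the possible numbers of meager composants of a continuum are exactly the cardinalities of non-empty coanalytic sets. A plane continuum, however, has $1$ or $2^{\aleph_0}$ meager composants, and none of them is proper and open. We also prove that the meager composants of any continuum form an upper semi-continuous decomposition as soon as they are closed.
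\end{abstract}

\maketitle

\section{Introduction}

By a \textbf{continuum} we mean a compact connected metric space, and by a \textbf{curve} a one-dimensional continuum. Let $X$ be a non-degenerate continuum. Call a subcontinuum of $X$ \textbf{thin} if it is nowhere dense in $X$, and write $x\sim y$ if some thin continuum contains $x$ and $y$. The classes of this equivalence relation are the \textbf{meager composants} of $X$. We denote the class of $x$ by $M_x$ and the set of all classes by $\mathcal M_X$.

The notion is due to Bellamy, who asked whether a meager composant can be open without being the whole continuum \cite[Problem 25]{bel}. Mouron and Ordo\~{n}ez posed a sharper form of his question.

\begin{uq}[{\cite[Problem 8.8]{mou}}]\label{q}Can a continuum have exactly two meager composants, one of them a single point?\end{uq}

They also asked whether $|\mathcal M_X|$ is always $1$ or $2^{\aleph_0}$, and for which continua $\mathcal M_X$ is upper semi-continuous \cite[Problems 8.5 and 8.1]{mou}. They conjectured that meager composants are $F_\sigma$-sets (\cite[Conjecture 8.4]{mou}; see \cite[Section 7]{sing}).

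The closest earlier work is Lipham's \cite{tree}, which settles the three problems for hereditarily unicoherent continua, and in particular for tree-like ones. Such a continuum has no proper open meager composant, it has $1$ or $2^{\aleph_0}$ meager composants, and $\mathcal M_X$ is upper semi-continuous if its members are closed. Here we determine what happens without that hypothesis. The third statement holds for all continua. The first two hold for plane continua but fail for curves in $\mathbb R^3$. In particular, Bellamy's question and Question \ref{q} have positive answers.

Our examples have a precedent in the theory of arc components, where non-Borel components and the possible numbers of components were studied by Kunen and Starbird \cite{kun} and by Becker \cite{bec}.

\subsection*{Outline of the paper}Section 3 is devoted to an auxiliary curve. The results then appear in the following order.
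\begin{itemize}
\item Section 4: for every coanalytic $A\subset 2^\omega$ there is a curve $X\supset 2^\omega$ whose meager composants are $X\setminus A$ and the singletons of $A$. This answers Question \ref{q} and refutes the $F_\sigma$ conjecture.
\item Section 5: for every continuum $X$, the partition $\mathcal M_X$ is upper semi-continuous if and only if its members are closed.
\item Section 6: a plane continuum has no proper open meager composant, and has $1$ or $2^{\aleph_0}$ meager composants.
\item Section 7: the possible values of $|\mathcal M_X|$ are $1,2,\ldots,\aleph_0$ and $2^{\aleph_0}$, together with $\aleph_1$ precisely when some coanalytic set has that cardinality.
\end{itemize}
All theorems are proved in ZFC. Forcing is used only in Section 7.

\section{Definitions and basic notions}

Limits of continua are taken in the Hausdorff metric. We use the boundary bumping theorems \cite[Theorems 5.4 and 5.6]{nad} freely. We also need Sierpi\'nski's theorem: a continuum has no countable partition into two or more non-empty closed sets \cite[Theorem 6.1.27]{eng}.

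The partition $\mathcal M_X$ is \textbf{upper semi-continuous} if the union of the classes meeting any closed set is closed. By compactness, this holds whenever $\sim$ is closed in $X\times X$. The quotient space $\mathcal M_X$ is then a continuum \cite[Theorem 3.10]{nad}.

A subset of a Polish space is \textbf{analytic} if it is a continuous image of a Borel set in a Polish space, and \textbf{coanalytic} if its complement is analytic. The thin continua form a $G_\delta$-set in the hyperspace of subcontinua of $X$, so $\sim$ is analytic. We write $2^\omega$ for the Cantor set of binary sequences, and $x|n$ for the first $n$ terms of a sequence $x$.

\begin{ul}\label{holes}Let $\{U_n:n\geq0\}$ be a base of non-empty open sets for a continuum $X$, and let $V_n\subset U_n$ be non-empty and open. If for every $n$ the points $x$ and $y$ lie in one component of $X\setminus(V_0\cup\ldots\cup V_n)$, then $x\sim y$.\end{ul}

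\begin{proof}These components form a decreasing sequence of continua. Their intersection is a continuum which contains $x$ and $y$ but no $U_n$.\end{proof}

\section{An auxiliary curve}

We construct a curve $D$ in which one meager composant is large and the others are indexed by $2^\omega$. It consists of a Cantor set $C$ and a null sequence of bundles of arcs with ends in $C$.

\subsection*{The Cantor set}We use two kinds of letters. The \textbf{marks} are the symbols $\pm1,\pm2,\pm3$, and the \textbf{blanks} are the finite binary strings. Let $C$ be the set of sequences $x=x_0x_1\ldots$ such that
\begin{itemize}
\item each $x_i$ is a mark or a blank of length $i$, and
\item if $x_i$ and $x_{i+1}$ are both blanks, then $x_{i+1}$ extends $x_i$.
\end{itemize}
In the product topology $C$ is a Cantor set. A \textbf{word} is a finite initial segment $w$ of a point of $C$, and $[w]$ is the set of points that begin with $w$. If $w$ ends in a mark, then $w*x\in C$ is obtained by overwriting the first $|w|$ letters of $x$ with $w$. The constant sequence of marks $j$ is written $\bar j$.

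Two points of $C$ are \textbf{cofinal} if they differ in only finitely many positions. For $z\in 2^\omega$ let $\hat z=(z|i)_{i\geq0}\in C$, and let $P_z$ be the set of points cofinal with $\hat z$. The sets $P_z$ are pairwise disjoint, and their union $P$ is the set of points with finitely many marks.

Order the letters available at each position by
$$-3<-2<-1<\text{the blanks, lexicographically}<1<2<3.$$
Compare cofinal points at the last position where they differ. Then only finitely many points lie between any two cofinal points.

For $j\in\{1,2\}$ the \textbf{$j$-letters} are $\pm j$ and the blanks. Every letter is a $3$-letter. If $w$ is empty or ends in a mark, let $E_j(w)$ be the Cantor set of all $x\in[w]$ which have only $j$-letters after $w$. On $E=E_j(w)$ define the adic (Vershik) map $T$ as follows. Put $T(w\bar j)=w\overline{(-j)}$. For any other $x\in E$, take the least $i\geq|w|$ with $x_i\neq j$. Raise $x_i$ to the next $j$-letter that may precede $x_{i+1}$, and replace the letters in positions $|w|,\ldots,i-1$ by $-j$. Then $T$ is a homeomorphism of $E$, whose inverse is given by the symmetric rule. Apart from $w\bar j$, each point is sent to its immediate successor among the points of $E$ cofinal with it. Hence:
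\begin{enumerate}[label=(T\arabic*)]
\item Cofinal points of $E$ lie in the same orbit.
\item If $x\in E\cap P_z$, then the orbit of $x$ is $E\cap P_z$, and both its forward and its backward half are dense in $E$.
\end{enumerate}
For the density in (T2), note that $v(-j)*x<x<vj*x$ for every sufficiently long initial segment $v$ of a point of $E$.

\subsection*{The bundles}We use the following pairs $(E,T)$. The word $w$ is called the \textbf{stem}.
\begin{enumerate}[leftmargin=55pt]
\item[Type 0:] $w$ is any word, $E$ is the set of points of $[w]$ with no blanks after $w$, and $T$ is constant with value $w\bar1$.
\item[Type 1:] $E=E_1(w)$, where $w$ is empty or ends in $\pm2$ or $\pm3$.
\item[Type 2:] $E=E_2(w)$, where $w$ has no marks except $\pm1$, and is empty or ends in $\pm1$.
\item[Type 3:] $E=E_3(\varnothing)=C$.
\end{enumerate}
In types 1--3, $T$ is the adic map. List the pairs as $(E^m,T_m)$, $m\geq1$. Let $D$ be obtained from $C$ by attaching each $E^m\times[0,1]$ along $\langle x,0\rangle\mapsto x$ and $\langle x,1\rangle\mapsto T_mx$. To fix the topology, embed $C$ in $[0,1]$, let $(\mathbf e_i)$ be the standard basis of $\ell^2$, and place $\langle x,t\rangle\in E^m\times[0,1]$ at
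$$\big\langle(1-t)x+tT_mx,\ 2^{-m}t(1-t)(\mathbf e_{3m}+x\mathbf e_{3m+1}+t\mathbf e_{3m+2})\big\rangle\in\mathbb R\times\ell^2.$$
The image of $E^m\times[0,1]$ is a \textbf{bundle}, and the image of $\{x\}\times[0,1]$ is the \textbf{edge over $x$}. Its \textbf{ends} are $x$ and $T_mx$. A \textbf{path} is a finite sequence of consecutive edges, traversed in either direction.

There are finitely many stems of each length, so the diameters of the bundles tend to $0$, and $D$ is compact. The bundle of type 3 contains $C$ and is connected by (T2). Hence $D$ is a continuum, and it is a curve by the countable sum theorem for dimension. The sets $E^m\times(0,1)$ are disjoint and open, and their union is dense. So a closed set which meets each of them in finitely many arcs is nowhere dense. In particular paths are thin, and by (T1) cofinal points are in the same meager composant.

\begin{ul}\label{big}Every $x\in C\setminus P$ satisfies $x\sim\bar1$ in $D$.\end{ul}

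\begin{proof}If $x$ has infinitely many marks from $\{\pm2,\pm3\}$, put $j=1$ and let $w_n$ be the longest initial segment of $x|n$ that is a stem of type 1. Otherwise, replace $x$ by a cofinal point with no such marks, put $j=2$, and let $w_n$ be the longest initial segment of $x|n$ that is a stem of type 2. In both cases $|w_n|\to\infty$.

Put $x^n=(x|n)\bar1$. We join $x^n$ to $x^{n+1}$ by a path $\gamma_n$. If $x_n$ is a mark, one edge of type 0 with stem $x|n$ suffices. Suppose that $x_n$ is a blank. Then $(x|n)\bar j$ and $(x|(n+1))\bar j$ are cofinal points of $E_j(w_n)$, so they are joined by a path in that bundle. Edges of type 0 with stems $x|n$ and $x|(n+1)$ join them to $x^n$ and $x^{n+1}$.

Each $\gamma_n$ lies in at most three bundles, all with stems of length at least $|w_n|$. Thus $\gamma_n\to\{x\}$, and each bundle is used by only finitely many $\gamma_n$. Therefore $\{x\}\cup\bigcup_n\gamma_n$ is a thin continuum containing $x$ and $x^0=\bar1$.\end{proof}

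\begin{ul}\label{cut}Let $L\subset D$ be a continuum and let $U$ be a clopen subset of $C$ which meets $L$. If no edge contained in $L$ has exactly one end in $U$, then $L\cap C\subset U$.\end{ul}

\begin{proof}For each bundle, let $G$ be the set of $x\in E$ such that exactly one of $x$ and $Tx$ is in $U$. It is clopen in $E$, and it is empty for all but finitely many bundles. No edge over a point of $G$ lies in $L$. So by compactness there is a locally constant $t:G\to(0,1)$ with $\langle x,t(x)\rangle\notin L$.

Extend the characteristic function of $U$ to $f:D\to[0,1]$ as follows. On the edge over $x\in G$, let $f$ equal $1/2$ at $t(x)$ and be linear on either side. On all other edges let $f$ be constant. Then $f$ is continuous and omits the value $1/2$ on $L$. So $f>1/2$ on $L$.\end{proof}

\begin{ul}\label{fin}If a thin continuum $L\subset D$ meets $P_z$, then $L\cap C$ is a finite subset of $P_z$.\end{ul}

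\begin{proof}After adding a path to $L$ we may assume that $\hat z\in L$. An \textit{$L$-edge} is an edge contained in $L$. For each bundle, let $N(E)$ be the set of $x\in E$ such that the edge over $x$ is an $L$-edge. It is closed and nowhere dense in $E$. Let $S$ be the set of points of $C$ that can be reached from $\hat z$ by paths of $L$-edges. Edges of type 0 have no ends in $P$, so $S\subset P_z$ by (T2). We show in three steps that $S$ is finite, and in a fourth that $L\cap C\subset S$.

\smallskip
\noindent\underline{Step 1}: \textit{There is $n_0$ such that no $L$-edge of type 3 with ends in $S$ changes a letter in a position $\geq n_0$.}

The ends of the $L$-edges of type 3 form a nowhere dense subset of $C$. Choose a word $u$ such that $[u]$ misses this set, and put $n_0=|u|+1$. Let
$$J=\{x\in P_z:u(-3)*x<x<u3*x\}.$$
For $x\in P_z$, membership in $J$ depends only on $x|n_0$, and it holds whenever $x_{n_0-1}\neq\pm3$. In particular $\hat z\in J$.

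Let an $L$-edge join $x\in J$ to $y$. Suppose that it has type 3. Then $y$ is the successor or the predecessor of $x$, so $u(-3)*x\leq y\leq u3*x$. Hence $y$ agrees with $x$ from position $n_0$ on, and $y\in J$ because $y\notin[u]$. Suppose that it has type 1 or 2. Then all marks $\pm3$ of $x$ and $y$ lie in the stem. So either $x|n_0=y|n_0$ or $y_{n_0-1}\neq\pm3$, and again $y\in J$. Thus $S\subset J$, which proves the claim.

\smallskip
\noindent\underline{Step 2}: \textit{The form of the points of $S$.}

Call $x\in P_z$ \textit{regular} if its marks in positions $\geq n_0$, read from left to right, form three blocks: first marks $\pm1$, then marks $\pm2$, then marks $\pm1$. Blocks may be empty, but the third must be empty if the second is. For $0\leq i\leq3$ let $m_i(x)$ be the least $m\geq n_0$ such that the first $i$ blocks lie in positions $<m$. Thus $m_0(x)=n_0$, and $x$ agrees with $\hat z$ from position $m_3(x)$ on.

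Give each $L$-edge with ends in $S$ a \textit{level}. Edges of type 3 have level 0, and edges of type 2 have level 2. An edge of type 1 with stem $w$ has level 1 if $|w|\leq n_0$, and level 3 otherwise. Suppose that an edge of level $i\geq1$ with stem $w$ joins a regular point $x$ to $y$. We claim that $y$ is regular, and that
\begin{equation}\label{lev}
\text{at both ends, }m_{i-1}=\max(|w|,n_0)\text{ and }m_i=m_3.
\end{equation}
At level 1, both ends have only marks $\pm1$ in positions $\geq n_0$. At level 2, the marks in $w$ are $\pm1$, the marks after $w$ are $\pm2$, and $w$ is empty or ends in a mark. At level 3, regularity of $x$ forces $w$ to end in $\pm2$, and the marks after $w$ are $\pm1$. The claim follows in each case. By Step 1, edges of level 0 also preserve regularity. So every point of $S$ is regular.

\smallskip
\noindent\underline{Step 3}: \textit{$S$ is finite.}

We show by induction that $m_i$ is bounded on $S$. Let $i\in\{1,2,3\}$ and suppose that $m_{i-1}\leq n$ on $S$. Put $j=2$ if $i=2$, and $j=1$ otherwise. By \eqref{lev}, the edges of level $i$ belong to bundles of type $j$ with stems of length at most $n$. There are finitely many such bundles.

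Let $1^n$ be the word of $n$ marks $1$, and put $Y=E_j(1^n)$ and $\theta(x)=1^n*x$. For each of these bundles $\theta:E\to Y$ is a local homeomorphism, and $\theta(Tx)$ is either $\theta(x)$ or $T\theta(x)$. Therefore the union $F$ of the sets $\theta[N(E)\cup TN(E)]$ over these bundles is closed and nowhere dense in $Y$.

For $x\in S$ let $\varphi(x)\in Y$ be obtained from $\theta(x)$ by replacing all letters in positions $\geq\max(n,m_i(x))$ with those of $\hat z$. Consider how $\varphi$ changes along an edge.
\begin{itemize}
\item An edge of level 0 does not change $\varphi$, by Step 1.
\item An edge of level $>i$ does not change $\varphi$. By \eqref{lev}, the first $i$ blocks of both ends lie in its stem.
\item An edge of level $h$, where $1\leq h<i$, does not change $\varphi$. At both ends $m_i=m_h\leq n$, so $\varphi=\theta(\hat z)$.
\item At both ends of an edge of level $i$ we have $\varphi=\theta$. The two values lie in $F$, and they are equal or consecutive under $T$.
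\end{itemize}
By (T2) there are integers $k<0<l$ such that neither $T^k\theta(\hat z)$ nor $T^l\theta(\hat z)$ is in $F$. It follows that $\varphi[S]\subset\{T^r\theta(\hat z):k<r<l\}$. So $\varphi[S]$ is finite and $m_i$ is bounded on $S$.

Let $m$ bound $m_3$ on $S$. All points of $S$ agree with $\hat z$ from position $m$ on, so $S$ is finite.

\smallskip
\noindent\underline{Step 4}: \textit{$L\cap C\subset S$.}

Each $x\in S$ belongs to $E$ for at most one bundle of each of the types 1, 2 and 3. Let $l\geq m+2$ be so large that, for all these finitely many pairs $x$ and $E$, the set $[x|l]$ meets $N(E)$ only if $x\in N(E)$, and meets $TN(E)$ only if $x\in TN(E)$. Put $U_l=\bigcup_{x\in S}[x|l]$.

Consider an $L$-edge with stem $w$ and with an end $y\in[x|l]$, where $x\in S$. If $|w|\geq l$ then both ends are in $[x|l]$. Suppose that $|w|<l$. Since $y_{l-1}$ is a blank, the edge is not of type 0, and $x\in E$. The other end is $T^\epsilon y$ for some $\epsilon=\pm1$, and by the choice of $l$ an $L$-edge joins $x$ to $T^\epsilon x$. So $T^\epsilon x\in S$. Now $|w|\leq m$ and $x_m=y_m$ is a blank. Hence the rule for $T^\epsilon$ reads only the first $m+2$ letters of $x$ and $y$, and changes no others. Thus $T^\epsilon y\in[(T^\epsilon x)|l]\subset U_l$.

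By Lemma \ref{cut}, $L\cap C\subset U_l$. This holds for all large $l$, so $L\cap C\subset S$.\end{proof}

Every point of $D$ lies on an edge. So Lemmas \ref{big} and \ref{fin} give the following.

\begin{up}\label{D}Every meager composant of $D$ meets $C$, and their traces on $C$ are $C\setminus P$ and the sets $P_z$, $z\in2^\omega$. A thin continuum in the meager composant of $\hat z$ contains only finitely many points of $C$.\end{up}

\section{Open meager composants}

We now glue copies of $D$ along a binary tree. Every meager composant of a copy will lead down to the root. An infinite ascent along a branch $d$ will be possible only if $d\notin A$.

\begin{ut}[Realization]\label{real}For every coanalytic set $A\subset2^\omega$ there is a curve $X\supset 2^\omega$ whose meager composants are $X\setminus A$ and the singletons $\{d\}$, $d\in A$.\end{ut}

\begin{proof}There is a tree $R$ of pairs $\langle u,s\rangle\in2^n\times\omega^n$ such that
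\begin{equation}\label{tree}
d\notin A\iff\text{there is }\alpha\in\omega^\omega\text{ with }\langle d|n,\alpha|n\rangle\in R\text{ for all }n
\end{equation}
\cite[Section 25.A]{kec}. Adding all pairs in which $s$ is constant with value at least $|u|$ creates no new infinite branch. So we may assume that $R_u=\{s:\langle u,s\rangle\in R\}$ is infinite for each non-empty binary string $u$.

\smallskip
\noindent\textit{Construction.} For each such $u$ let $N_u=\{d\in2^\omega:u\subset d\}$, and fix $d_u\in N_u$ and $r_u\in R_u$. Let $R_u\cup\{\infty\}$ be the one-point compactification of the discrete set $R_u$. Take a copy $D_u$ of $D$. Identify its index set $2^\omega$ with the Cantor set $N_u\times(R_u\cup\{\infty\})$ by a homeomorphism, and write $b_u(d,s)$ for the point $\hat z$ with $z=\langle d,s\rangle$. The \textit{exits} of $D_u$ are the points $b_u(d,s)$ and $\bar1$. They form a compact set, and by Proposition \ref{D} each meager composant of $D_u$ contains exactly one exit.

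Let $v$ be $u0$ or $u1$. List $R_v$ without repetition as $s_1,s_2,\ldots$, and let $s_k^-\in R_u$ be $s_k$ without its last term. For $d\in N_v$ put $y_d=2*b_u(d,r_u)$. Map the exits of $D_v$ into $D_u$ by
$$b_v(d,\infty)\mapsto y_d,\qquad b_v(d,s_k)\mapsto(y_d|k)1*b_u(d,s_k^-),\qquad\bar1\mapsto3*b_u(d_v,r_u).$$
This map is continuous. It is injective, because the marks of an image point determine which formula and which $k$ were used, and its tail determines $d$. The image points will be called \textit{entries} of $D_u$. The entries coming from $u0$ and from $u1$ are distinct, and no entry is an exit.

Glue each $D_v$ to $D_u$ by this embedding. Collapse all exits of $D_0$ and $D_1$ to a single point $q$. Compactify the resulting connected, locally compact space by adding $2^\omega$, so that the sets $N_u\cup\bigcup_{v\supseteq u}D_v$ with $u\subset d$ form a neighborhood base at $d$. The result $X$ is a continuum, and it is a curve by the countable sum theorem. A closed set is nowhere dense in $X$ if and only if its trace on each $D_u$ is nowhere dense in $D_u$.

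\smallskip
\noindent\textit{The points outside $A$.} Each point of $D_u$ is joined to an exit by a thin continuum. By induction on $|u|$ we get $D_u\subset M_q$. Let $d\in2^\omega\setminus A$, and take $\alpha$ as in \eqref{tree}. For each $n\geq1$ the exit $b_{d|(n+1)}(d,\alpha|(n+1))$ is glued to a point cofinal with $b_{d|n}(d,\alpha|n)$. Join the two by a path in $D_{d|n}$. These paths together with $d$ form a thin continuum containing $q$. Hence $X\setminus A\subset M_q$.

\smallskip
\noindent\textit{The points of $A$.} Suppose that $d\in A$ lies in a non-degenerate thin continuum $L$. By boundary bumping we may assume that $L$ misses $D_0\cup D_1$. For $|u|\geq2$ let $G_u$ be the compact set of exits and entries of $D_u$. Each component of $L\cap D_u$ lies in one meager composant of $D_u$, and it meets $G_u$ by boundary bumping.

Define $\delta:L\to2^\omega$ as follows. On $L\cap2^\omega$ it is the identity. On $L\cap D_u$ it has value $d'$ at the points in the meager composant of $b_u(d',s)$, and value $d_u$ at the points in the meager composant of $\bar1$. The gluing formulas show that $\delta$ is well defined and is continuous on each $L\cap G_u$.

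In fact $\delta$ is continuous on $L\cap D_u$. For if $x_n\to x$ there, choose $g_n\in G_u$ in the component of $x_n$ in $L\cap D_u$. Every accumulation point $g$ of $(g_n)$ is in the component of $x$. So along a subsequence $\delta(x_n)=\delta(g_n)\to\delta(g)=\delta(x)$, and the same argument applies to every subsequence of $(x_n)$. Since $\delta[L\cap D_u]\subset N_u$, it follows that $\delta$ is continuous on $L$. Therefore $\delta$ is constant with value $d$, and
$$L\subset\{d\}\cup\bigcup_{n\geq2}D_{d|n}.$$

Let $\mathcal K$ be the family of all components of the sets $L\cap D_{d|n}$. It is countable, because $\delta$ can take the value $d$ at only countably many points of each $G_u$. Call $K'\in\mathcal K$ a \textit{child} of $K\in\mathcal K$ if they intersect and are components of $L\cap D_{d|(n+1)}$ and $L\cap D_{d|n}$, respectively. Each member has at most one parent, since it contains at most one exit. So $\mathcal K$ is a disjoint union of rooted trees.

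A member of $\mathcal K$ with a child contains an entry. It therefore lies in the meager composant of $b_{d|n}(d,s)$ for some $s\in R_{d|n}$, and by Proposition \ref{D} it has only finitely many children. Along an infinite line of descendants these sequences $s$ would extend one another, contrary to $d\in A$ and \eqref{tree}. By K\"onig's lemma each tree is finite. The unions of the trees, together with $\{d\}$, thus partition $L$ into countably many closed sets. This contradicts Sierpi\'nski's theorem. Hence $M_d=\{d\}$.\end{proof}

Taking $A$ to be a single point answers Bellamy's question and Question \ref{q}.

\begin{uc}[A proper open meager composant]\label{open}There is a curve $X=O\cup\{p\}$ whose meager composants are the open set $O$ and the singleton $\{p\}$.\end{uc}

Taking $A$ to be coanalytic and not Borel gives the following.

\begin{uc}There is a curve with a meager composant that is not a Borel set.\end{uc}

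\section{Closed meager composants}

For hereditarily unicoherent continua, the next lemma is \cite[Lemma 11]{tree}.

\begin{ul}\label{closed}If every meager composant of a continuum $X$ is closed, then $\sim$ is closed in $X\times X$.\end{ul}

\begin{proof}Call a continuum $K\subset X$ a \textit{bridge} if it is a limit of thin continua and is not contained in a meager composant. By compactness of the hyperspace, it suffices to show that there are no bridges.

Let $K=\lim L_n$ be a bridge, with each $L_n$ thin. Then $K$ has interior, since it is not thin. A meager composant $M$ is closed, so it contains only finitely many $L_n$, and it misses the others. Hence $K$ misses $\interior M$, and $K\cap M$ is nowhere dense.

Let $a\in K$ and $c\in X\setminus(K\cap M_a)$. We claim that there is a bridge $K'$ with $a\in K'\subset K\setminus\{c\}$. Choose an open set $H\supset K\cap M_a$ whose closure misses $c$ and some point of $K$. Choose $a_n\in L_n$ with $a_n\to a$. For large $n$, the component of $a_n$ in $L_n\cap\overline H$ meets $\partial H$. A subsequence of these components converges to a continuum $K'\subset K\cap\overline H$. It contains $a$ and a point of $K\cap\partial H$, which is not in $M_a$. This proves the claim.

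A \textit{chain} from $x$ to $y$ is a finite sequence of continua $K_1,\ldots,K_r$, each thin or a bridge, with points $x=a_0,a_1,\ldots,a_r=y$ such that $a_{i-1},a_i\in K_i$. Suppose that such a chain lies in an open set $G$, and let $U\neq\varnothing$ be open. We find a chain from $x$ to $y$ in $G$ whose union does not contain $U$.

Choose $c\in U$ outside the nowhere dense sets $K_i\cap(M_{a_{i-1}}\cup M_{a_i})$ for all bridges $K_i$ of the chain. For each of them, the claim gives bridges $K_i'\ni a_{i-1}$ and $K_i''\ni a_i$ in $K_i\setminus\{c\}$. These have interior in $X$. So every thin continuum $L$ close enough to $K_i$ meets both of them and lies in $G$. Replace $K_i$ by $K_i',L,K_i''$. The bridges of the new chain miss a neighborhood of $c$, and its other members are nowhere dense. So its union does not contain $U$.

Now suppose that $K$ is a bridge, and choose $x,y\in K$ with $x\not\sim y$. Let $\{U_n:n\geq0\}$ be a base of non-empty open sets. Starting from the chain $K$ and repeating the last step, we obtain non-empty open sets $V_n\subset U_n$ and, for each $n$, a chain from $x$ to $y$ in $X\setminus(\overline{V_0}\cup\ldots\cup\overline{V_n})$. By Lemma \ref{holes} we have $x\sim y$, a contradiction.\end{proof}

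\begin{ut}[Decomposition]\label{usc}Let $X$ be any continuum. Then $\mathcal M_X$ is upper semi-continuous if and only if every meager composant of $X$ is closed. In that case the space $\mathcal M_X$ is a locally connected continuum.\end{ut}

\begin{proof}The condition is clearly necessary, and it is sufficient by Lemma \ref{closed}. For local connectedness we follow \cite[Theorem 12]{tree}. By \cite[Proposition 10]{tree}, a closed meager composant of any continuum has arbitrarily small connected neighborhoods. So if $W\subset X$ is an open union of meager composants, then so is each component of $W$. Thus the components of open subsets of $\mathcal M_X$ are open.\end{proof}

\section{Non-closed meager composants in the plane}

The curve of Corollary \ref{open} embeds in $\mathbb R^3$, as every curve does. We now show that there is no such example in the plane. We work in the sphere $S^2$, and a \textbf{disc} is a closed round disc.

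\begin{ul}\label{ann}Let $B$ and $B'$ be disjoint discs, and let $\mathbb A$ be the complement of their interiors. Every sequence of pairwise disjoint continua in $\mathbb A$, each meeting $B$ and $B'$, has a subsequence $(S_m)$ with the following property. If $i<j<k$, and $l<i$ or $l>k$, then $S_j$ and $S_l$ lie in different components of $\mathbb A\setminus(S_i\cup S_k)$.\end{ul}

\begin{proof}Choose $a_m\in S_m\cap\partial B$, and pass to a subsequence which is monotone along $\partial B$. If the property fails, there is an arc from $a_j$ to $a_l$ in $\mathbb A\setminus(S_i\cup S_k)$. We can push it off $\partial B'$. This arc and $S_i\cup B'\cup S_k$ are then disjoint continua in the disc $S^2\setminus\interior B$ which join interlaced pairs of boundary points. That is impossible.\end{proof}

Lipham showed that in a hereditarily unicoherent continuum, the closure of a non-closed meager composant contains an indecomposable continuum with interior \cite[Theorem 7]{tree}. This fails in the plane, by the hereditarily decomposable example of \cite[Section 5]{mou}. The following theorem takes its place.

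\begin{ut}\label{plane}Let $M$ be a non-closed meager composant of a continuum $X\subset S^2$. Then $\overline M$ contains a non-empty open subset $U$ of $X$ such that every meager composant of $X$ meets $U$ in a set of the first category.\end{ut}

\begin{proof}Suppose that there is no such $U$. Let $q\in M$ and $p\in\overline M$. We will prove that $p\sim q$, so that $M$ is closed. For a finite union of discs $F$, let $M^F$ be the union of all thin continua which contain $q$ and miss $F$. It suffices to prove the following.

\smallskip
\noindent\textit{Claim. If $p\in\overline{M^F}$ and $U\neq\varnothing$ is open in $X$, then $p\in\overline{M^{F\cup B}}$ for some disc $B$ whose interior meets $U$.}
\smallskip

Indeed, $\overline{M^F}$ is a continuum which contains $q$ and misses the interior of $F$. So we can start with $F=\varnothing$, apply the claim to the members of a countable base in turn, and use Lemma \ref{holes}.

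If $U\not\subset\overline{M^F}$, then any small disc centered at a point of $U\setminus\overline{M^F}$ satisfies the claim. So assume that $U\subset\overline{M^F}$. Then $U\setminus F$ is a non-empty open subset of $\overline M$. By our supposition there are a non-empty open $W\subset U\setminus F$ and a point $q'$ such that $M_{q'}$ is of the second category in every non-empty open subset of $W$.

Take pairwise disjoint discs $B_1,B_2,B_3$ which miss $F$, whose interiors meet $X$, and whose traces on $X$ lie in $W$. Let $Y_i$ be the set of points joined to $q'$ by a thin continuum that misses the two discs other than $B_i$. We can shrink the discs so that also
\begin{equation}\label{dense}X\cap B_i\subset\overline{Y_i}\quad\text{for }i=1,2,3.\end{equation}
To see this for $i=1$, note that each point of $M_{q'}\cap\interior{B_1}$ is joined to $q'$ by a thin continuum. This continuum misses some discs $B_2'\subset B_2$ and $B_3'\subset B_3$, which can be taken from a fixed countable family of discs whose interiors meet $X$. One pair $B_2',B_3'$ serves a somewhere dense set of points. Replace $B_2,B_3$ by this pair and shrink $B_1$ accordingly. Further shrinking preserves the inclusion, so we can repeat this for $i=2$ and $i=3$.

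Choose $x_m\to p$ and thin continua $L_m\supset\{x_m,q\}$ which miss $F$. If infinitely many $L_m$ miss some $B_i$, the claim holds with $B=B_i$. So assume that each $L_m$ meets all three discs.

Follow an order arc of continua from $\{x_m\}$ to $L_m$ \cite[Theorem 14.6]{ill}, and let $L_m'$ be its first member that meets all three discs. The earlier members all miss one of the discs, so $L_m'$ misses the interior of that disc. Next follow an order arc from a point of $L_m'$ in that disc to $L_m'$, and let $S_m$ be its first member that meets all three discs. Then $S_m$ also misses the interior of a second disc. After passing to a subsequence and renumbering the discs, we have
$$L_m'\cap\interior{B_3}=\varnothing\quad\text{and}\quad S_m\subset\mathbb A=S^2\setminus(\interior{B_1}\cup\interior{B_3}).$$
Call $m$ and $m'$ \textit{linked} if $S_m\cup S_{m'}$ lies in a thin continuum contained in $\mathbb A\setminus F$. This is an equivalence relation, and there are two cases.

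\smallskip
\noindent\underline{Case 1}: Infinitely many $m$ are linked to some $m_0$, by thin continua $R_m$. Choose a disc $B\subset\interior{B_3}\setminus L_{m_0}$ centered at a point of $X$. Then $L_m'\cup R_m\cup L_{m_0}$ is a thin continuum which joins $x_m$ to $q$ and misses $F\cup B$. So the claim holds.

\smallskip
\noindent\underline{Case 2}: Otherwise we may assume that no two indices are linked. We derive a contradiction. The $S_m$ are pairwise disjoint, so we may also assume that they satisfy the conclusion of Lemma \ref{ann}. Let $\Omega_j$ be the component of $\mathbb A\setminus(S_{j-2}\cup S_{j+2})$ containing $S_j$. It is open in $\mathbb A$ and misses every $S_l$ with $|l-j|\geq2$. It follows that $\Omega_5,\Omega_{10},\ldots$ are pairwise disjoint. Each disc of $F$ is a connected subset of $\mathbb A$ which misses every $S_m$, so it meets at most one of these sets. Choose $j$ such that $\Omega_j$ misses $F\cup\{q'\}$.

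Since $S_j$ meets $B_2$, by \eqref{dense} there is $y\in Y_2\cap\Omega_j$ in the component of $\mathbb A\setminus(S_{j-1}\cup S_{j+1})$ that contains $S_j$. Some thin continuum in $\mathbb A$ joins $y$ to $q'$. By boundary bumping it has a subcontinuum $R\subset\overline{\Omega_j}\subset\Omega_j\cup S_{j-2}\cup S_{j+2}$ which contains $y$ and meets $S_{j-2}\cup S_{j+2}$. Then $R$ misses $F$. By Lemma \ref{ann} it also meets $S_{j-1}\cup S_{j+1}$. So two different indices are linked, a contradiction.\end{proof}

\begin{uc}A plane continuum has no proper open meager composant.\end{uc}

\begin{proof}A proper open meager composant $M$ would not be closed. The set $U$ of Theorem \ref{plane} would meet $M$ in a non-empty open set of the first category, contrary to Baire's theorem.\end{proof}

\begin{uc}If $X$ is a plane continuum, then $|\mathcal M_X|\in\{1,2^{\aleph_0}\}$.\end{uc}

\begin{proof}If all meager composants are closed, then $\mathcal M_X$ is a continuum by Theorem \ref{usc}. Otherwise take $U$ as in Theorem \ref{plane}. The relation $\sim$ is analytic, so it has the Baire property. By the Kuratowski--Ulam theorem it is of the first category in $U\times U$. By Mycielski's theorem $U$ contains a Cantor set of pairwise inequivalent points \cite[Theorems 8.41 and 19.1]{kec}.\end{proof}

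\section{Number of meager composants}

We need two classical results. Burgess \cite{bur} proved that an analytic equivalence relation on a Polish space has either at most $\aleph_1$ or exactly $2^{\aleph_0}$ classes. By a theorem of Solovay \cite[Theorem 25.38]{jec}, every uncountable coanalytic set contains a Cantor set if and only if
\begin{equation}\label{inacc}\omega_1^{L[a]}<\omega_1\text{ for every real }a.\end{equation}
A coanalytic set is a union of $\aleph_1$ Borel sets. So if \eqref{inacc} fails, then some coanalytic set has cardinality $\aleph_1$.

The next proposition is special to meager composants. The relation on the reals which identifies all ill-founded codes, and identifies codes of isomorphic well-orders, is analytic and always has exactly $\aleph_1$ classes. Our proof shows that $\sim$ is pinned in the sense of Kanovei and Reeken. It extends their argument for Fubini products \cite[Section 4.3]{kan} to a recursion along an infinite tree.

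\begin{up}\label{pin}Assume \eqref{inacc}. If a continuum $X$ has uncountably many meager composants, then it has $2^{\aleph_0}$.\end{up}

\begin{proof}Fix a base $\mathcal B=\{U_n:n\geq0\}$ of non-empty open sets, and put $\mathcal B_n=\{V\in\mathcal B:V\subset U_n\}$. A \textit{node} is a finite sequence $s=\langle V_0,\ldots,V_{n-1}\rangle$ with $V_i\in\mathcal B_i$. Put $X_s=X\setminus\bigcup_{i<n}V_i$, and write $x\sim_sy$ if some thin continuum contained in $X_s$ contains $x$ and $y$. These relations are analytic, symmetric and transitive, and $\sim_\varnothing$ is $\sim$.

A family $\mathcal V\subset\mathcal B_n$ is \textit{large} if every member of $\mathcal B_n$ contains a member $V$ such that all basic subsets of $V$ are in $\mathcal V$. A \textit{large tree} is a non-empty tree of nodes in which, for each of its nodes $s$, the family of all $V$ with $sV$ in the tree is large. Any two large families in $\mathcal B_n$ intersect, so any two large trees have a common infinite branch.

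Regard $X$ as a subset of the Hilbert cube, let the real $a$ code $X$ and $\mathcal B$, and put $N=L[a]$. Let $\mathbb P\in N$ be the set of finite sequences from $X\cap N$, ordered by extension. By \eqref{inacc}, applied to a real coding both $a$ and $\omega_1^N$, the ordinal $\omega_2^N$ is countable. So $N$ contains only countably many subsets of $\mathbb P\times\mathbb P$. Hence $N$-generic sequences $g$ exist through every condition, and each of them enumerates $X\cap N$. Moreover, there is a Cantor set of pairwise mutually generic sequences. We use the absoluteness theorems of Mostowski and Shoenfield \cite[Theorems 25.4 and 25.20]{jec}.

For each generic $g$, some point of $X$ is inequivalent to every $g(n)$. This is a $\Sigma^1_2$ statement about $a$ and $g$, so it holds in $N[g]$. Therefore there is a name $\tau\in N$ such that, for all generic $g$,
\begin{equation}\label{new}\tau_g\in X\text{ is not equivalent to any point of }X\cap N.\end{equation}
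It suffices to prove that $\tau_g\not\sim\tau_h$ whenever $g$ and $h$ are mutually generic. Suppose that this fails for some pair.

Say that $p\in\mathbb P$ \textit{pins} $s$ if $\tau_g\sim_s\tau_h$ for all generic $g,h\supset p$. If a condition $\langle p,p'\rangle$ of the product forces $\tau_{\mathrm{left}}\sim_s\tau_{\mathrm{right}}$, then $p$ pins $s$. To see this, compare $g$ and $h$ with a third sequence through $p'$ that is mutually generic with each. In particular, $p$ pins $s$ exactly when $\langle p,p\rangle$ forces this statement, so the pinning relation belongs to $N$. By our supposition some $p_\varnothing$ pins $\varnothing$.

Suppose that $p$ pins a node $s$ of length $n$, and let $W\in\mathcal B_n$. Take mutually generic $g,h\supset p$. A thin continuum witnessing $\tau_g\sim_s\tau_h$ misses some basic $V\subset W$. So $\tau_g\sim_{sV}\tau_h$, and hence some extension of $p$ pins $sV$. That extension also pins $sV'$ for all basic $V'\subset V$.

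Working in $N$, we now define a tree $H$ of nodes, and for each $s\in H$ a condition $p_s$ which pins $s$. Start with $p_\varnothing$. Given $s\in H$ of length $n$, choose a maximal pairwise disjoint family $\mathcal V_s$ of sets $V\in\mathcal B_n$ for which some $p(s,V)\supset p_s$ pins $sV$. By the previous paragraph $\bigcup\mathcal V_s$ is dense in $U_n$. For every $V\in\mathcal V_s$ and every basic $V'\subset V$, put $sV'$ in $H$ and let $p_{sV'}=p(s,V)$.

The closure of $\{\tau_h:h\supset p_s\text{ is generic}\}$ is a non-empty closed set coded in $N$, because an open basic set meets it exactly when some extension of $p_s$ forces $\tau$ into that set. Still in $N$, choose a point $x_s$ in this closure for each $s\in H$.

Let $Y$ be the set of $y\in X$ for which there is a large tree $H'\subset H$ such that $y$ and $x_s$ lie in one component of $X_s$ for all $s\in H'$. This is an analytic set coded in $N$. Any two points of $Y$ are equivalent, by Lemma \ref{holes} applied to a common branch of their trees.

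Fix a generic $g\supset p_\varnothing$. We claim that $\tau_g\in Y$. Call $s\in H$ \textit{good} if $\tau_g\sim_s\tau_h$ for all generic $h\supset p_s$. The empty node is good. If $s$ is good, then the component of $\tau_g$ in $X_s$ is a closed set containing all these points $\tau_h$, so it contains $x_s$.

Let $s$ be good of length $n$, and let $W\in\mathcal B_n$. Choose $V\in\mathcal V_s$ meeting $W$, and a generic $h\supset p(s,V)$. A thin continuum witnessing $\tau_g\sim_s\tau_h$ misses some basic $W'\subset V\cap W$. For every basic $V'\subset W'$ we then have $\tau_g\sim_{sV'}\tau_h$. Since $p_{sV'}=p(s,V)$ pins $sV'$, the node $sV'$ is good. Thus the nodes all of whose initial segments are good form a large tree, and $\tau_g\in Y$.

So $Y\neq\varnothing$, and by absoluteness $Y$ contains a point of $N$. This point is equivalent to $\tau_g$, contrary to \eqref{new}.\end{proof}

\begin{ut}[Cardinality]\label{card}For a cardinal $\kappa\geq1$ the following are equivalent.
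\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Some continuum has exactly $\kappa$ meager composants.
\item Either $\kappa\leq\aleph_0$, or $\kappa=2^{\aleph_0}$, or $\kappa=\aleph_1$ and $\omega_1^{L[a]}=\omega_1$ for some real $a$.
\item Some coanalytic subset of $2^\omega$ has cardinality $\kappa$.
\item Some curve has exactly $\kappa$ meager composants.
\end{enumerate}\end{ut}

\begin{proof}(a)$\Rightarrow$(b) follows from Burgess's theorem and Proposition \ref{pin}, and (b)$\Rightarrow$(c) from Solovay's theorem. For (c)$\Rightarrow$(d), delete one point from a coanalytic set of cardinality $\kappa$ and apply Theorem \ref{real}. Finally, (d)$\Rightarrow$(a) is trivial.\end{proof}

\begin{uc}The statement that every continuum has either countably many or $2^{\aleph_0}$ meager composants is independent of ZFC.\end{uc}

\begin{proof}It holds under the continuum hypothesis. After adding $\aleph_2$ Cohen reals to $L$ we have $\omega_1^L=\omega_1$ and $\aleph_1<2^{\aleph_0}$, so it fails by Theorem \ref{card}.\end{proof}

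The curves of Theorem \ref{real} contain indecomposable continua, namely the bundles of types 1--3. We do not know whether this can be avoided.

\begin{uq}Can a hereditarily decomposable continuum have a proper open meager composant?\end{uq}

\end{document}
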